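\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\alb}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wb}[1]{\overline{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The $\ZZ_4^3$-grading on the Brown algebra]{A short proof of the recognition theorem\\ for the $\ZZ_4^3$-grading on the Brown algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aranda-Orna, Elduque and Kochetov proved that, up to equivalence, the Brown algebra has exactly one $\ZZ_4^3$-grading whose nonzero components have dimension $1$. We give a short proof, valid over any algebraically closed field of characteristic different from $2$. Existence is derived from a Moufang identity, and uniqueness from the Clifford algebra of a quadratic space of dimension $10$.
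\end{abstract}

\maketitle

\section{Introduction}

Many fine gradings on the exceptional simple Lie algebras are inherited from smaller nonassociative algebras, graded in such a way that every nonzero component is a line. The best known examples are the octonions, graded by $\ZZ_2^3$, and the Albert algebra, graded by $\ZZ_3^3$ (see \cite{EK13}). Structurable algebras with gradings of a similar kind by free abelian groups are classified in \cite{AFY08}.

Aranda-Orna, Elduque and Kochetov \cite{AEK14} constructed a grading of this sort by $\ZZ_4^3$ on the Brown algebra $\cA$, a simple structurable algebra of dimension $56$. It accounts for the $\ZZ_4^3$-grading on $E_6$ found in \cite{DV12} and for several fine gradings on $E_7$ and $E_8$ (see also \cite{DE14}). Their recognition theorem says that, over an algebraically closed field of characteristic different from $2$ and $3$, it is the only $\ZZ_4^3$-grading on $\cA$ with components of dimension at most $1$, up to equivalence. (We refer to the arXiv version of \cite{AEK14}. The journal version admits characteristic $3$ and also computes the Weyl group.)

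In \cite{AEK14}, existence is checked in two ways: by a computation with Pfaffians and by a multiplication table. The proof of uniqueness identifies graded subalgebras of dimensions $16$ and $32$. For this it uses the classification of semisimple Jordan algebras and of simple structurable algebras of skew-dimension $1$, conjugate norms, derivation algebras of types $E_6$ and $A_5$, and the classification of gradings on the Jordan algebra $M_4(\FF)^{(+)}$. It then uses the orbits of the norm similarities of the Albert algebra to normalize a set of generators.

In this article we prove both existence and uniqueness without these tools. We pass to the coarsening by $\ZZ_4^2\times\ZZ_2$ in which the skew elements have degree $0$. A homogeneous element of rank $1$ then yields a graded quadratic space $V$ of dimension $10$, together with its spin module. A dimension count and a nilpotent element of the Clifford algebra determine the grading on $V$, and this in turn determines the coarsening. The original grading is recovered from one more automorphism, which is supplied by a Moufang identity and is unique up to the evident choices. We quote only textbook facts about octonions, the Albert algebra and quadratic forms, and these are stated below.

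Several ingredients come from earlier work. The determination of the support (Lemma \ref{lm:support}) and the idea of starting from the elements of rank $1$ whose degrees have order $2$ are adapted from \cite{AEK14}, and our assignment of degrees is modelled on the second construction given there. Peirce decompositions relative to homogeneous idempotents are used in \cite{AO15} to classify the fine gradings on the Albert pair. The subgroup $\mathrm{Spin}_{10}$ of $E_6$, which underlies Lemma \ref{lm:spin}, and the link between the Moufang identities and triality are classical.

Section \ref{s:prelim} collects the background. The grading is constructed in Section \ref{s:construction}, and the recognition theorem is proved in Section \ref{s:recognition}.

\section{Preliminaries}\label{s:prelim}

Throughout, $\FF$ is an algebraically closed field of characteristic different from $2$, and the index $j=1,2,3$ is read modulo $3$.

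\subsection{Group gradings and characters}

Let $\cA$ be an algebra with involution and let $G$ be a finite abelian $2$-group, written additively. A \emph{$G$-grading} $\Gamma$ on $\cA$ is a decomposition $\cA=\bigoplus_{g\in G}\cA_g$ into subspaces stable under the involution, with $\cA_g\cA_h\subset\cA_{g+h}$. The \emph{support} of a graded subspace is the set of degrees in which it is nonzero. Automorphisms of $\cA$ are understood to commute with the involution. Two gradings are \emph{equivalent} if an automorphism carries the nonzero components of one onto those of the other.

A character $\chi\in\wh G$ acts on $\cA$ as the automorphism that multiplies each $\cA_g$ by $\chi(g)$. These automorphisms form a group $D(\Gamma)$, whose common eigenspaces are the nonzero components of $\Gamma$. Hence two gradings are equivalent if their groups are conjugate. Conversely, the common eigenspaces of a finite abelian $2$-group $D$ of automorphisms form a grading by $\wh D\cong D$.

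\subsection{The Albert algebra}

Let $\cC$ be the octonion algebra, with norm $n$, polar form $n(c,c')=n(c+c')-n(c)-n(c')$ and trace $t(c)=n(c,1)$. The trilinear form $t(c_1c_2c_3):=t((c_1c_2)c_3)=n(c_1c_2,\bar c_3)$ is invariant under cyclic permutations, and the Moufang identity $(uc_1)(c_2u)=u(c_1c_2)u$ holds (see \cite[Chapter 1]{SV00}).

The Albert algebra $\alb$ is the Jordan algebra of the Hermitian matrices
\[
x=\sum_j\bigl(\xi_jE_j+\iota_j(c_j)\bigr)=
\begin{pmatrix}\xi_1&c_3&\bar c_2\\ \bar c_3&\xi_2&c_1\\ c_2&\bar c_1&\xi_3\end{pmatrix},
\qquad \xi_j\in\FF,\ c_j\in\cC.
\]
Its norm, trace form and adjoint are given by
\begin{align*}
N(x)&=\xi_1\xi_2\xi_3-\sum_j\xi_jn(c_j)+t(c_1c_2c_3),\\
T(x,x')&=\sum_j\bigl(\xi_j\xi'_j+n(c_j,c'_j)\bigr),\\
x^\#&=\sum_j\Bigl(\bigl(\xi_{j+1}\xi_{j+2}-n(c_j)\bigr)E_j+\iota_j\bigl(\wb{c_{j+1}c_{j+2}}-\xi_jc_j\bigr)\Bigr).
\end{align*}
Put $T(x)=T(x,1)$, $x\times y=(x+y)^\#-x^\#-y^\#$ and $U_ax=2a(ax)-a^2x$. We use the following standard facts (see \cite{Jac68,McC69}). The form $T(x\times y,z)$ is symmetric, the operator $U_a$ is invertible if $N(a)\ne0$, and
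\begin{gather}
N(x+y)=N(x)+T(x^\#,y)+T(x,y^\#)+N(y),\qquad (x^\#)^\#=N(x)x,\label{eq:adjoint}\\
x^\#=x^2-T(x)x+T(x^\#)1,\qquad xx^\#=N(x)1,\qquad x\times 1=T(x)1-x,\label{eq:unit}\\
U_ax=T(a,x)a-a^\#\times x,\qquad N(U_ax)=N(a)^2N(x).\label{eq:U}
\end{gather}
Moreover, the automorphisms of $\alb$ preserve $N$ and $T$, and they act transitively on the idempotents of trace $1$ (a special case of \cite[Chapter IX, Theorem 10]{Jac68}).

Linearization of the second identity in \eqref{eq:adjoint} gives
\begin{align}
x^\#\times(x\times y)&=N(x)y+T(x^\#,y)x,\label{eq:lin1}\\
(x\times y)^\#+x^\#\times y^\#&=T(x^\#,y)y+T(x,y^\#)x.\label{eq:lin2}
\end{align}
The same identity shows that every element of nonzero norm is an adjoint, so the adjoints are Zariski dense in $\alb$.

An \emph{isometry} is a linear bijection $\vphi$ of $\alb$ that preserves $N$. Define $\vphi^\dagger$ by $T(\vphi x,\vphi^\dagger y)=T(x,y)$. Then
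\begin{equation}\label{eq:dagger}
(\vphi x)^\#=\vphi^\dagger(x^\#)\quad\text{and}\quad(\vphi^\dagger y)^\#=\vphi(y^\#).
\end{equation}
Indeed, the first equation is the derivative of $N(\vphi x)=N(x)$. It implies the second for $y=x^\#$, both sides being $N(x)\vphi x$, and hence for all $y$ by density.

\begin{lemma}\label{lm:pair}
If $e^\#=f^\#=0$ and $T(e,f)=1$, then there is an isometry $\vphi$ such that $\vphi e=E_1=\vphi^\dagger f$.
\end{lemma}

\begin{proof}
Choose $y$ with $T(f,y^\#)=1$ and put $v=f\times y$. Then $v^\#=f$ by \eqref{eq:lin2}, and $N(e)=N(v)=0$ by \eqref{eq:adjoint}. Hence $u=e+v$ satisfies $N(u)=1$ and $u^\#=f+e\times u$.

The element $u$ is invertible in the finite-dimensional commutative associative algebra $\FF[u]$, so it has a square root $a$ there. As $u=U_a1$, we have $N(a)^2=1$, and $\psi=U_a^{-1}$ is an isometry sending $u$ to $1$. Replacing $(e,f)$ by $(\psi e,\psi^\dagger f)$, we may assume by \eqref{eq:dagger} that $1=f+e\times1$. Pairing this equation with $e$ gives $T(e)=1$. Now \eqref{eq:unit} shows that $f=e=e^2$, so an automorphism of $\alb$ sends $e=f$ to $E_1$.
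\end{proof}

\subsection{The Brown algebra as a matrix algebra}

We use the usual matrix model of the \emph{Brown algebra} (see \cite{AF84,Gar01}), with the four entries written separately:
\[
\cA=\FF\veps^+\oplus\FF\veps^-\oplus\alb^+\oplus\alb^-,
\]
where $\alb^\pm=\{x^\pm\mid x\in\alb\}$ are copies of $\alb$ and $\veps^\pm$ are orthogonal idempotents with sum $1$. The other products are
\[
\veps^\pm x^\pm=x^\pm=x^\pm\veps^\mp,\qquad x^\pm y^\pm=(x\times y)^\mp,\qquad x^\pm y^\mp=T(x,y)\veps^\pm,
\]
and $\veps^\mp x^\pm=0=x^\pm\veps^\pm$. The involution interchanges $\veps^+$ and $\veps^-$ and fixes $\alb^\pm$ pointwise. Thus the skew elements are the multiples of $s_0=\veps^+-\veps^-$, and $s_0^2=1$. Interchanging the superscripts $+$ and $-$ is an automorphism $\tau$ of $\cA$.

By \eqref{eq:dagger}, an isometry $\vphi$ defines an automorphism of $\cA$, denoted by the same letter:
\[
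\veps^\pm\mapsto\veps^\pm,\qquad x^+\mapsto(\vphi x)^+,\qquad x^-\mapsto(\vphi^\dagger x)^-.
\]
Every automorphism that fixes $s_0$ is of this form. Indeed, it fixes $\veps^\pm$, so it preserves $\alb^\pm=\{a\mid\veps^\pm a=a=a\veps^\mp\}$. It also preserves the relations $x^+y^-=T(x,y)\veps^+$ and $((x^+)^2)^2=8N(x)x^+$.

\subsection{A Clifford module inside the Brown algebra}

Write $\alb=\FF E_1\oplus V\oplus S$, where
\[
V=\FF E_2\oplus\FF E_3\oplus\iota_1(\cC),\qquad S=\iota_2(\cC)\oplus\iota_3(\cC).
\]
The space $V$ carries the nondegenerate quadratic form $q=\xi_2\xi_3-n(c_1)$, with polar form $q(v,w)$. For $v\in V$, put $v'=E_1\times v\in V$. The formula for the adjoint gives $E_1\times S=0$, $V\times S\subset S$ and
\[
v^\#=q(v)E_1,\qquad v''=v,\qquad q(v')=q(v),\qquad q(v,w)=T(v',w)
\]
for $v,w\in V$. In terms of the product of $\cA$, we have
\begin{equation}\label{eq:VS}
V^\mp=E_1^\pm\alb^\pm,\quad S^\pm=\{a\in\alb^\pm\mid E_1^+a=E_1^-a=0\},\quad v^+w^+=q(v,w)E_1^-.
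\end{equation}
Let $\Sigma=S^+\oplus S^-$. For $v\in V$, define $\gamma(v)\in\End(\Sigma)$ to be left multiplication by $v^+$ on $S^+$ and left multiplication by $E_1^+v^+=(v')^-$ on $S^-$. It interchanges the two summands of $\Sigma$.

We need two facts on quadratic forms (see \cite[Chapters I and V]{Lam05}): the Clifford algebra $\Cl(V,q)$ is simple of dimension $2^{10}$, and every element of $\SO(V,q)$ is a product of an even number of reflections.

\begin{lemma}\label{lm:spin}
\begin{enumerate}
\item[(i)] The map $\gamma$ extends to an isomorphism $\Cl(V,q)\to\End(\Sigma)$.
\item[(ii)] Every element of $\SO(V,q)$ is the restriction of an isometry $\vphi$ such that $\vphi E_1=E_1=\vphi^\dagger E_1$.
\item[(iii)] At most one nontrivial automorphism of $\cA$ fixes $s_0$, $E_1^+$, $E_1^-$ and all elements of $V^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in V$, the element $a=E_1+v$ has $N(a)=q(v)$ and $a^\#=q(v)E_1+v'$.

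(i) By \eqref{eq:lin1} with $x=a$, we have $v'\times(v\times z)=q(v)z$ for all $z\in S$. The same holds with $v$ and $v'$ interchanged, so $\gamma(v)^2=q(v)\,\mathrm{id}$. The resulting homomorphism is bijective because $\Cl(V,q)$ is simple and $\dim\Sigma=2^5$.

(ii) Let $q(v)=1$ and let $R_v$ be the reflection of $V$ along $v$. By \eqref{eq:U}, $U_a$ is an isometry with
\[
U_aE_1=E_1,\qquad U_aw=q(v,w')v-w'=-R_v(w')\quad(w\in V).
\]
It is self-adjoint for $T$, so $U_a^\dagger=U_a^{-1}$ also fixes $E_1$. If $q(v_1)=q(v_2)=1$, then $U_{E_1+v_1}U_{E_1+v_2}^{-1}$ restricts to $R_{v_1}R_{v_2}$, and these products generate $\SO(V,q)$.

(iii) By \eqref{eq:VS}, such an automorphism fixes $V^-=E_1^+V^+$ pointwise and preserves $S^\pm$. It commutes with $\gamma(V)$, so it acts on $\Sigma$ as a scalar $\lambda$, by (i). Since $S^+S^-=\FF\veps^+$, we have $\lambda=\pm1$.
\end{proof}

\section{A construction in terms of a Moufang identity}\label{s:construction}

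We first grade $\cA$ by $H=\ZZ_4^2\times\ZZ_2$ and then refine this grading by one automorphism. Let $b_1=(1,0,0)$, $b_2=(0,1,0)$ and $b_3=-b_1-b_2$, and put
\[
a_j=2b_j,\qquad P=\{h\in H\mid 2h=0\}\cong\ZZ_2^3,\qquad B_j=b_j+P.
\]
Thus $2H=\{0,a_1,a_2,a_3\}$, and $H$ is the disjoint union of $P$, $B_1$, $B_2$ and $B_3$.

Index the usual Cayley--Dickson basis of $\cC$ by $P$. This gives an orthogonal basis $\{x_p\}_{p\in P}$ of elements of norm $1$, with $x_0=1$ and $x_px_r=\pm x_{p+r}$. The elements $x_p$ with $p\ne0$ anticommute with one another and have square $-1$. Assign to $E_j$ the degree $a_j$ and to $\iota_j(x_p)$ the degree $b_j+p$. Since $\sum a_j=\sum b_j=a_j+2b_j=0$, every monomial of $N$ in this basis has total degree $0$. Hence each $\chi\in\wh H$ defines an isometry
\[
d_\chi\colon\quad E_j\mapsto\chi(a_j)E_j,\qquad\iota_j(x_p)\mapsto\chi(b_j+p)\,\iota_j(x_p),
\]
and $d_\chi^\dagger=d_\chi^{-1}$ because the basis is orthogonal for $T$. The group $D=\{d_\chi\}\cong\wh H$ produces an $H$-grading $\Delta$ on $\cA$, with
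\begin{equation}\label{eq:degrees}
\deg\veps^\pm=0,\qquad\deg E_j^\pm=a_j,\qquad\deg\iota_j(x_p)^\pm=\pm b_j+p.
\end{equation}
Each nonzero component of $\Delta$ is spanned by two of these basis elements, one of each sign.

For $u=x_p$ with $p\neq0$, the Moufang identity gives
\[
t\bigl((uc_1)(c_2u)(uc_3u)\bigr)=n\bigl(u(c_1c_2)u,\,u\bar c_3u\bigr)=t(c_1c_2c_3).
\]
Take $u=x_{a_1}$ and $w=x_{a_3}$. The substitution $(c_1,c_2,c_3)\mapsto(wc_1w,wc_2,c_3w)$ also preserves $t(c_1c_2c_3)$, by cyclic symmetry. Composing the two substitutions, we see that the maps
\[
f_1(c)=u(wcw),\qquad f_2(c)=(wc)u,\qquad f_3(c)=u(cw)u
\]
together preserve $t(c_1c_2c_3)$. Each of them preserves $n$, and $f_j(x_p)=\pm x_{p+a_j}$. Therefore $E_j\mapsto E_j$, $\iota_j(c)\mapsto\iota_j(f_j(c))$ is an isometry $\rho$ with $\rho^\dagger=\rho$. In particular, $\rho$ commutes with $\tau$. Put
\[
\sigma=\tau\rho.
\]

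\begin{proposition}\label{pr:existence}
The group $\langle D,\sigma\rangle$ is isomorphic to $\ZZ_4^3$, and its common eigenspaces in $\cA$ have dimension $1$.
\end{proposition}

\begin{proof}
Since $\mp b_j+p+a_j=\pm b_j+p$, it follows from \eqref{eq:degrees} that $\sigma$ preserves each nonzero component of $\Delta$ and interchanges the lines spanned by its two basis elements. Hence $\sigma$ commutes with $D$ and has two distinct eigenvalues on each such component.

Let $\kappa\in\wh H$ be the character with kernel $\langle b_1,b_2\rangle$. We claim that $\sigma^2=\rho^2$ equals $d_\kappa$. Let $\cQ$ be the quaternion subalgebra spanned by the $x_p$ with $p\in 2H$. On each $\iota_j(\cC)$, the map $d_\kappa$ acts as $1$ on $\cQ$ and as $-1$ on $\cQ^\perp$. For $c\in\cQ$, associativity gives $f_1(c)=(uw)cw$ and $f_3(c)=uc(wu)$, so $f_1^2(c)=f_3^2(c)=c$. For $c\in\cQ^\perp$ we have $ucu=wcw=c$, and $\cQ^\perp$ is stable under multiplication by $\cQ$. So $f_1(c)=uc$, $f_3(c)=cw$ and $f_1^2(c)=f_3^2(c)=-c$. Thus $d_\kappa^{-1}\rho^2$ fixes the $E_j$ and is the identity on $\iota_1(\cC)$ and $\iota_3(\cC)$. As it preserves $t(c_1c_2c_3)$, it is the identity on $\iota_2(\cC)$ too, which proves the claim.

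Since $\wh H\cong\ZZ_4^2\times\langle\kappa\rangle$, the abelian group $\langle D,\sigma\rangle$ is generated by three elements of order $4$. Its order is $64$, so it is isomorphic to $\ZZ_4^3$.
\end{proof}

\section{A recognition theorem}\label{s:recognition}

We can now state and prove the result of \cite{AEK14}.

\begin{theorem}\label{th:main}
Over an algebraically closed field of characteristic different from $2$, the Brown algebra has a $\ZZ_4^3$-grading whose nonzero components all have dimension $1$, and any two such gradings are equivalent.
\end{theorem}

Existence is Proposition \ref{pr:existence}. For uniqueness, let $\Gamma$ be a grading on $\cA$ by $G=\ZZ_4^3$ with components of dimension at most $1$. We will show that $D(\Gamma)$ is conjugate to $\langle D,\sigma\rangle$.

\subsection{The coarsening by $\ZZ_4^2\times\ZZ_2$}

The element $s_0$ spans the skew elements, so it is homogeneous. Its degree $g_0$ has order $2$, because $s_0^2=1$ and the component of degree $0$ is $\FF1$. Fix an isomorphism $G/\langle g_0\rangle\cong H$, and let $\wb\Gamma$ be the induced $H$-grading. From now on, degrees refer to $\wb\Gamma$. Its components have dimension at most $2$, and the one of degree $0$ is $\FF\veps^+\oplus\FF\veps^-$. Consequently $\alb^+$ and $\alb^-$ are graded subspaces, and $T$ puts $\alb^+_h$ in duality with $\alb^-_{-h}$.

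Let $\sigma'$ be the action of a character of $G$ that takes the value $-1$ at $g_0$. Then $\sigma'(s_0)=-s_0$ and
\begin{equation}\label{eq:generation}
D(\Gamma)=\langle D(\wb\Gamma),\sigma'\rangle.
\end{equation}

\begin{lemma}\label{lm:support}
The space $\alb^\pm_h$ has dimension $1$ if $h\in\{a_1,a_2,a_3\}\cup B_1\cup B_2\cup B_3$, and is zero otherwise.
\end{lemma}

\begin{proof}
The automorphism $\sigma'$ interchanges $\veps^+$ with $\veps^-$, and hence $\alb^+_h$ with $\alb^-_h$. So these two spaces have the same dimension, which is at most $1$. The set in the statement has $27$ elements and $\alb_0^\pm=0$, so it suffices to show that $\alb^+_h=0$ for $h\in P\setminus2H$.

A preimage $g\in G$ of such an $h$ is not in $2G$, so $2g\ne0$, and therefore $2g=g_0$. Hence $\sigma'^2=-1$ on the component of degree $h$. Suppose $0\ne x^+\in\alb^+_h$ and put $y^-=\sigma'(x^+)$. Applying $\sigma'$ to $x^+y^-=T(x,y)\veps^+$ gives $-y^-x^+=T(x,y)\veps^-$, whence $T(x,y)=0$. This contradicts duality, since $y^-$ spans $\alb^-_h=\alb^-_{-h}$.
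\end{proof}

Choose $e^+\in\alb^+_{a_1}$ and $f^-\in\alb^-_{a_1}$ with $T(e,f)=1$. Their squares lie in $\alb^\mp_0=0$, so $e^\#=f^\#=0$. By Lemma \ref{lm:pair}, after transporting $\Gamma$ by an isometry, we may assume that
\begin{equation}\label{eq:normal}
\deg E_1^+=\deg E_1^-=a_1.
\end{equation}
Then $V^\pm$ and $S^\pm$ are graded, by \eqref{eq:VS}. We grade $V$ by identifying it with $V^+$. By \eqref{eq:VS} and the definition of $\gamma$,
\begin{gather}
q(V_g,V_h)=0\quad\text{unless } g+h=a_1,\label{eq:q}\\
\gamma(V_g)S^+_h\subset S^-_{g+h},\qquad\gamma(V_g)S^-_h\subset S^+_{g+h+a_1}.\label{eq:gamma}
\end{gather}

The next lemma is the main step.

\begin{lemma}\label{lm:V}
The support of $V$ is $\{a_2,a_3\}\cup B_1$.
\end{lemma}

\begin{proof}
For $Y\subset H$, write $V_Y=\bigoplus_{h\in Y}V_h$, and similarly for other graded spaces. The space $\alb^\pm_P$ has dimension $3$ and contains $E_1^\pm$, so $V_P$ and $S^-_P$ have dimension at most $2$.

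By \eqref{eq:q}, $V$ is the orthogonal sum of $V_P$ and the three spaces $V_{B_j}$. So if $V_{B_j}\ne0$, it contains a vector $v$ with $q(v)\ne0$. The operator $\gamma(v)$ is invertible and maps $S^+_{B_j}$ into $S^-_P$. Hence
\[
\dim V_{B_j}=8-\dim S^+_{B_j}\ge6.
\]
As $\dim V=10$, exactly one $V_{B_j}$ is nonzero. Then $\dim V_{B_j}=8$ and $\dim V_P=2$, so the support of $V$ is $\{a_2,a_3\}\cup B_j$.

Suppose $j\ne1$. Choose a subgroup $K\subset P$ of order $4$ that does not contain $a_1+a_j$, and nonzero vectors $v_1,\dots,v_4\in V$ whose degrees are the four elements of $b_j+K$. The sum of any two of these degrees, equal or not, lies in $a_j+K$ and so differs from $a_1$. By \eqref{eq:q}, the $v_i$ span a totally isotropic subspace. Hence, by Lemma \ref{lm:spin}(i), the operator
\[
L=\gamma(v_1)\gamma(v_2)\gamma(v_3)\gamma(v_4)
\]
satisfies $L\ne0$ and $L^2=0$. On the other hand, $L$ preserves $S^+$ and $S^-$, and by \eqref{eq:gamma} it shifts degrees by $4b_j+\sum_{k\in K}k+2a_1=0$. Since each $S^\pm_h$ has dimension at most $1$, the operator $L$ is diagonalizable, a contradiction.
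\end{proof}

\begin{proposition}\label{pr:coarse}
After transporting $\Gamma$ by a further isometry, we have $D(\wb\Gamma)=D$.
\end{proposition}

\begin{proof}
Note that $a_1-a_2=a_3$ and that $a_1-h=h$ for $h\in B_1$. So, by Lemma \ref{lm:V} and \eqref{eq:q}, $V$ has a basis of elements $v_h$ of degree $h\in\{a_2,a_3\}\cup B_1$ such that $q(v_g,v_h)$ is $1$ if $g+h=a_1$ and $0$ otherwise. The grading $\Delta$ has such a basis too, by \eqref{eq:degrees}. The linear map sending the first basis to the second is orthogonal. Changing the sign of $v_{b_1}$ if necessary, we may assume that its determinant is $1$. By Lemma \ref{lm:spin}(ii), after transporting $\Gamma$ by an isometry, we may therefore assume that $\wb\Gamma$ and $\Delta$ agree on $V^+$, with \eqref{eq:normal} still in force.

Let $Z$ be the group of automorphisms of $\cA$ that fix $s_0$, $E_1^\pm$ and all elements of $V^+$. For every $\chi\in\wh H$, the actions of $\chi$ defined by $\wb\Gamma$ and by $\Delta$ differ by an element of $Z$. Thus $D(\wb\Gamma)Z=DZ$. For either grading, the character with kernel $P\cup B_1$ acts as a nontrivial element of $Z$. Since $|Z|\le2$ by Lemma \ref{lm:spin}(iii), both $D(\wb\Gamma)$ and $D$ contain $Z$, and so they are equal.
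\end{proof}

\subsection{The centralizer of $D$}

For $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in(\FF^\times)^3$ with $\lambda_1\lambda_2\lambda_3=1$, let $m_\lambda$ be the isometry
\[
E_j\mapsto\lambda_j^{-2}E_j,\qquad\iota_j(c)\mapsto\lambda_j\iota_j(c).
\]
These isometries form a group $M\cong(\FF^\times)^2$ that commutes with $D$ and with $\rho$. Since $m^\dagger=m^{-1}$ for $m\in M$, we have $\sigma m=m^{-1}\sigma$.

\begin{lemma}\label{lm:centralizer}
Every automorphism $\delta$ of $\cA$ that fixes $s_0$ and commutes with $D$ belongs to $MD$.
\end{lemma}

\begin{proof}
The automorphism $\delta$ comes from an isometry that preserves the eigenspaces of $D$ in $\alb$, namely the lines $\FF E_j$ and $\FF\iota_j(x_p)$. Write its eigenvalue on $\iota_j(x_p)$ as $\lambda_j\mu_j(p)$, where $\mu_j(0)=1$. Since $t(x_px_rx_{p+r})\ne0$, the invariance of $N$ gives $\lambda_1\lambda_2\lambda_3=1$ and
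\[
\mu_1(p)\mu_2(r)\mu_3(p+r)=1\qquad(p,r\in P).
\]
Setting $r=0$ or $p=0$, we get $\mu_1=\mu_2=\mu_3^{-1}$. It follows that $\mu_1$ is a character of $P$. Its values are $\pm1$, so $\mu_3=\mu_1$. Extend it to $\chi\in\wh H$. Then $\delta d_\chi^{-1}$ acts on each $\iota_j(\cC)$ as a scalar, and the product of these three scalars is $1$. The invariance of the terms $\xi_jn(c_j)$ now forces $\delta d_\chi^{-1}\in M$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By Proposition \ref{pr:coarse} and \eqref{eq:generation}, we may assume that $D(\Gamma)=\langle D,\sigma'\rangle$, where $\sigma'$ commutes with $D$ and sends $s_0$ to $-s_0$. Lemma \ref{lm:centralizer} applies to $\sigma^{-1}\sigma'$. Every element of $M$ is a square in $M$, so there are $m\in M$ and $d\in D$ with
\[
\sigma'=\sigma m^2d=(m^{-1}\sigma m)\,d.
\]
As $m$ commutes with $D$, we conclude that $D(\Gamma)=m^{-1}\langle D,\sigma\rangle m$. Hence $\Gamma$ is equivalent to the grading of Proposition \ref{pr:existence}.\qed

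\begin{remark}
In particular, the grading of Section \ref{s:construction} is equivalent to both models in \cite{AEK14}, so it can replace them in the construction, given there, of fine gradings on $E_6$, $E_7$ and $E_8$.
\end{remark}

\end{document}
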